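\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\papersection}[1]{\par\vskip20pt\section{\normalfont\bfseries #1}\vskip5pt}
\newcommand{\papersubsection}[1]{\subsection{#1}\ \par\nopagebreak[4]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\jj}{\mathbf j}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\Large\bfseries A short proof of Petty's equilateral-set conjecture\\[3pt]
in dimension five}
\end{center}
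\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip15pt
\begin{center}
\begin{minipage}{13.5cm}
\textbf{Abstract.} According to a conjecture of Petty, a real normed
space of dimension $n$ always has $n+1$ points at equal mutual
distances. The case $n=5$ was recently settled by Chalmers and by Yang.
We give a short, self-contained proof of this case by computing the
Brouwer degree of one explicit map modulo five. For strictly convex
norms the six points obtained are affinely independent.

\vskip5pt
\textbf{AI declaration.} The argument and the text below were produced
by an AI system.
\end{minipage}
\end{center}

\papersection{Introduction}

Call a subset of a real normed space \emph{equilateral} if any two of
its points lie at the same positive distance. Petty's
conjecture~\cite{Petty} predicts an equilateral set of $n+1$ points in
each space of dimension $n$. Euclidean space has no larger one. The
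survey~\cite{Swanepoel} describes the history of the problem.

The cases $n\leq2$ are elementary, $n=3$ is due to Petty~\cite{Petty},
and $n=4$ to Makeev~\cite{Makeev}. Brass~\cite{Brass} and
Dekster~\cite{Dekster} treated norms close to a Euclidean one in all
dimensions. In 2026, Chalmers~\cite{Chalmers} and Yang~\cite{Yang}
independently obtained the case $n=5$, which is the first assertion of
the following theorem. Our purpose is to prove it simply.

\begin{theorem}\label{thm:main}
Let $(X,\|\cdot\|)$ be a real normed space of dimension five. Then
there are points $y_0=0,y_1,\ldots,y_5\in X$ with
\[
 \|y_k-y_l\|=1,\qquad 0\leq k<l\leq5.
\]
If the norm is strictly convex, they can be chosen affinely independent.
\end{theorem}

Here is the plan. We put one point at the origin and describe the other
five by a Gram matrix $P$ of trace one. These matrices form a convex
body $\PP$, whose boundary consists of the singular ones. Next we write
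down norms $N_q$, indexed by the unit ball $B$ of the quaternions, such
that $N_0$ is Euclidean and $N_q$ is isometric to the norm of $X$ when
$|q|=1$. We look for a point $(q,P)$ on the boundary of $B\times\PP$
at which the configuration $P$ is $N_q$-equilateral.

This is a system of fourteen equations on a sphere of dimension
seventeen. It is symmetric under cyclic permutation of the five points,
and a degree count modulo five solves it with three conditions to
spare. We spend these on forcing $P$ to be nonsingular: the singular
equilateral configurations fall into three classes, and one condition
excludes each class. A boundary point with $P$ nonsingular has $|q|=1$,
and so gives an equilateral set in $X$.

Several ideas come from Yang~\cite{Yang}: the five-cycle that fixes the
sixth point, the deformation of a strictly convex norm to the Euclidean
one, and the study of singular configurations through the signs of their
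affine relations. Quaternions also occur there, in a homology
computation. Applying Brouwer's theory to Euclidean simplices
parametrized by their edge lengths goes back to~\cite{Brass,Dekster}.
What we add is the family $N_q$ and the division into three classes.
They remove the need for smooth norms, for the bordism of configurations
and its determinant cut, for the graph model of the relations, and for
the homology of $\mathrm{SO}(5)$ and of bundles with that fiber. The
Sch\"urmann--Swanepoel classification~\cite{SS}, from which Yang obtains
a rank bound, is not needed either. We know Chalmers's manuscript and
Lean formalisation only through the report in~\cite{Yang}, and have not
been able to compare our argument with his.

Section~\ref{sec:prelim} fixes notation and proves the degree lemma.
Section~\ref{sec:config} deals with singular configurations.
Section~\ref{sec:proof} defines the norms $N_q$ and proves
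Theorem~\ref{thm:main}.

\papersection{Preliminaries}\label{sec:prelim}

Euclidean norms are written $|\cdot|$. A norm $N$ is \emph{strictly
convex} if $N(u+v)<N(u)+N(v)$ for all linearly independent $u,v$.
Adding a seminorm to such a norm gives a strictly convex norm again.

We index the standard basis $(e_k)$ of $\R^5$ by the field $\F_5$, and
let $\sigma$ be the cyclic shift $\sigma e_k=e_{k+1}$. Put
$\omega=e^{2\pi\mathrm i/5}$. The quaternions are
$\HH=\CC\oplus\CC\jj$, with $\jj z=\bar z\jj$ for $z\in\CC$.

\papersubsection{Degree modulo five}

Our one topological tool is a classical theorem of Borsuk--Ulam type for
the cyclic group $C_5$; see~\cite[Section~8.4]{tomDieck} for the general
theory. We derive it from the basic facts on transversality and degree
\cite[Chapters~3 and~5]{Hirsch}.

\begin{lemma}\label{lem:degree}
Let $C_5$ act orthogonally on a Euclidean space $V$ of dimension at
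least two, and let $K\subset V$ be an invariant compact convex set with
$0$ in its interior. Let $f:\partial K\to V$ be continuous and
equivariant, with $f(x)=x$ whenever $x$ is fixed by $C_5$. Then
$f(\partial K)$ meets every closed ray issuing from $0$.
\end{lemma}

\begin{proof}
Identify $\partial K$ radially with the unit sphere $S$, so that
$\langle f(x),x\rangle>0$ on the fixed set $S_0\subset S$. Suppose that
$f$ misses a closed ray from $0$. Both properties survive a small
uniform perturbation. Approximating $f$ by a smooth map and averaging
over $C_5$, we may therefore assume that $f$ is smooth. The map
$f/|f|:S\to S$ is not onto, so it has degree zero.

The zeros of $H(x,t)=(1-t)x+tf(x)$ on $S\times[0,1]$ form a compact
subset of $M=(S\setminus S_0)\times(0,1)$. As $C_5$ acts freely on $M$,
equivariant maps $M\to V$ are the sections of a vector bundle over the
manifold $M/C_5$. By transversality we can thus alter $H$ equivariantly,
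on a compact subset of $M$, so that $0$ is a regular value. The signed
number of zeros is then the difference of the degrees of $H/|H|$ at the
two ends, namely $\pm1$. But a group of odd order preserves
orientations, so the zeros come in orbits of five points of equal sign.
This is a contradiction.
\end{proof}

\papersection{Equilateral configurations and their relations}
\label{sec:config}

The goal of this section is an equivariant function of the Gram matrix
that stays off a fixed ray on all singular equilateral configurations,
for all strictly convex norms at once.

\papersubsection{Linear relations}

Only two consequences of the triangle inequality are needed; both are
well known~\cite{Petty}. To state them, call $c\in\R^5$
\emph{admissible} if it has a positive and a negative entry, and at
most one of the six numbers $c_0,\ldots,c_4,\sum_kc_k$ is zero.

\begin{lemma}\label{lem:relations}
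Let $0,x_0,\ldots,x_4$ be six equilateral points for a strictly convex
norm $N$. Then every $c\ne0$ with $\sum_kc_kx_k=0$ is admissible.
\end{lemma}

\begin{proof}
Scale the common distance to one. None of the six points is a convex
combination of the others: if $z$ were, with weight $t>0$ on $y$, then
$1=N(z-y)\leq1-t$. Taking $z=0$ shows that $c$ has entries of both
signs.

The numbers $c_0,\ldots,c_4,-\sum_kc_k$ are the coefficients of an
affine relation among the six points. If two of them vanish, then four
of the points are coplanar. By Radon's theorem and the first paragraph,
these can be named $a,a',b,b'$ so that the segments $[a,a']$ and
$[b,b']$ lie on different lines and cross at a point $o$ interior to
both. Strict convexity, applied to $a-o$ and $o-b$, gives
\[
 2=N(a-b)+N(a'-b')<N(a-o)+N(o-b)+N(a'-o)+N(o-b')=2,
\]
which is absurd.
\end{proof}

\papersubsection{A test function for singular Gram matrices}

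Let $\mathcal S$ be the affine space of real symmetric $5\times5$
matrices of trace one, with its Euclidean metric, and let
$\PP\subset\mathcal S$ be the compact convex set of positive
semidefinite ones. Its interior consists of the positive definite
matrices. Let $D$ be the set of singular $P\in\PP$ such that every
nonzero vector of $\ker P$ is admissible. The last step of the next
proof is the usual passage from a cover to an equivariant map, as in the
theory of the genus~\cite{Schwarz}.

\begin{lemma}\label{lem:test}
There is a continuous map $h:\PP\to\HH$ with
$h(\sigma P\sigma^{-1})=\omega h(P)$ such that $h(D)$ misses the ray
$\{-s\jj:s\geq0\}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Split $D$ into three classes.

\nopagebreak[4]
Let $D_1$ consist of those $P\in D$ whose kernel contains a vector
$c\ne0$ with $\sum_kc_k=0$. Such a $c$ has no zero entry, by
admissibility. It is unique up to scale, since two independent ones
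would have a nonzero combination with a zero entry. For
$P\in D\setminus D_1$ the kernel meets the hyperplane $\sum_kc_k=0$
trivially, so it is a line $\R c$. Put $P$ in $D_2$ if this $c$ has no
zero entry, and in $D_3$ if it has exactly one. Then
$D=D_1\cup D_2\cup D_3$.

On each $D_r$ the line $\R c$ depends continuously on $P$, because it is
the solution space of a linear system of constant rank. Replacing $P$ by
$\sigma P\sigma^{-1}$ preserves the class and replaces $c$ by
$\sigma c$.

\smallskip
\textbf{Step 2.} Label each class by elements of $\F_5$.

\nopagebreak[4]
On $D_3$, let $\ell(P)$ be the index of the zero entry of $c$. On $D_1$
and $D_2$, the set $I=\{k:c_k>0\}$ is a nonempty proper subset of
$\F_5$, and we let $\ell(P)$ be its mean,
\[
 \ell(P)=|I|^{-1}\sum_{k\in I}k\in\F_5.
\]
This does not depend on the sign of $c$: passing from $I$ to its
complement negates both $|I|$ and $\sum_{k\in I}k$ in $\F_5$. By Step~1,
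$\ell$ is locally constant on each $D_r$, and
$\ell(\sigma P\sigma^{-1})=\ell(P)+1$.

\smallskip
\textbf{Step 3.} Extend the labels to functions on $\PP$.

\nopagebreak[4]
For $P\in\PP$ let $d_{rk}(P)$ be the distance from $P$ to
$\{Q\in D_r:\ell(Q)=k\}$, the distance to an empty set being read as
one. Define
\[
 h_r(P)=\sum_{k\in\F_5}\omega^k
 \max\Bigl\{0,\ \min_{l\ne k}d_{rl}(P)-d_{rk}(P)\Bigr\},
 \qquad r=1,2,3.
\]
Each $h_r:\PP\to\CC$ is continuous, and
$h_r(\sigma P\sigma^{-1})=\omega h_r(P)$. At most one term of the sum
is nonzero, so $h_r^5$ is real and nonnegative. Moreover, $h_r$ has no
zero on $D_r$: if $P\in D_r$ has label $k$, then
$d_{rk}(P)=0<d_{rl}(P)$ for $l\ne k$, by local constancy.

Set $h=h_1+h_2+h_3\jj$. If $h(P)=-s\jj$ with $s\geq0$, then
$h_1(P)^5=-h_2(P)^5$ and $h_3(P)^5=-s^5$. This forces
$h_1(P)=h_2(P)=h_3(P)=0$, so $P\notin D$.
\end{proof}

\papersection{Proof of the main theorem}\label{sec:proof}

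It remains to connect the norm of $X$ with the Euclidean norm in a way
that respects $\sigma$, and then to apply Lemma~\ref{lem:degree}.

\papersubsection{A quaternionic family of norms}

Write $B=\{q\in\HH:|q|\leq1\}$. The shift $\sigma$ can be expressed by
a left and a right quaternion multiplication, and we let the parameter
$q$ absorb both.

\begin{lemma}\label{lem:family}
Let $X$ be a strictly convex normed space of dimension five. There are
strictly convex norms $N_q$ on $\R^5$, $q\in B$, with $N_q(v)$
continuous in $(q,v)$, such that $N_0=|\cdot|$, the space $(\R^5,N_q)$
is linearly isometric to $X$ whenever $|q|=1$, and
\begin{equation}\label{eq:family}
 N_{\omega q}(\sigma v)=N_q(v).
\end{equation}
\end{lemma}

\begin{proof}
Identify $X$ with $\R\oplus\HH$ as a vector space. For $v\in\R^5$ and
$q=z+w\jj$ with $z,w\in\CC$, put
\[
 \hat v=\sum_kv_k\,\omega^k(1+\jj)\,\omega^{-2k}
       =\sum_kv_k\omega^{-k}+\Bigl(\sum_kv_k\omega^{3k}\Bigr)\jj,
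 \qquad g(q)=z^2+w^2\jj,
\]
and define a real linear map $R_q:\R^5\to X$ by
\[
 R_qv=\Bigl(\sum_kv_k,\ \bar q\,\hat v\,g(q)\Bigr).
\]
Since $\overline{\omega q}=\bar q\omega^{-1}$,
$\widehat{\sigma v}=\omega\hat v\omega^{-2}$ and
$g(\omega q)=\omega^2g(q)$, we have $R_{\omega q}\sigma=R_q$.

For $q\ne0$ the map $R_q$ is an isomorphism. Indeed $g(q)\ne0$, so
$R_qv=0$ means that the real polynomial $\sum_{k=0}^4v_kT^k$ vanishes at
$1$, $\omega^{-1}$ and $\omega^3$. By conjugation it vanishes at all
five fifth roots of unity, whence $v=0$. Consequently
\[
 N_q(v)=(1-|q|)\,|v|+|q|\,\|R_qv\|
\]
has all the stated properties.
\end{proof}

\papersubsection{The degree argument}

We now combine $h$ and the norms $N_q$ into a single map.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first two steps the norm of $X$ is assumed strictly convex.

\smallskip
\textbf{Step 1.} Define the map.

\nopagebreak[4]
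For $(q,P)\in K=B\times\PP$, let $x_k=P^{1/2}e_k$, where $P^{1/2}$ is
the positive semidefinite square root. The vectors $x_k$ have Gram
matrix $P$, and their space of linear relations is $\ker P$. Define a
symmetric matrix $G=G(q,P)$ by
\[
 G_{kl}=\tfrac12\bigl(N_q(x_k)^2+N_q(x_l)^2-N_q(x_k-x_l)^2\bigr).
\]
Then $G(0,P)=P$, and $\tr G=\sum_kN_q(x_k)^2>0$ throughout $K$. Hence
\[
 f(q,P)=\Bigl(h(P),\ \frac{G(q,P)}{\tr G(q,P)}\Bigr)
\]
is a continuous map from $K$ to $V=\HH\times\mathcal S$.

Let a generator of $C_5$ act on $V$ by
$(q,P)\mapsto(\omega q,\sigma P\sigma^{-1})$. On $K$ this replaces $x_k$
by $\sigma x_{k-1}$, so by~\eqref{eq:family} it replaces $G$ by
$\sigma G\sigma^{-1}$. Thus $f$ is equivariant. At a point of $K$ fixed
by $C_5$ we have $q=0$ and $h(P)=\omega h(P)$, so $h(P)=0$ and
$f(0,P)=(0,P)$.

\smallskip
\textbf{Step 2.} Find an equilateral simplex.

\nopagebreak[4]
Let $P_0\in\mathcal S$ have diagonal entries $1/5$ and all other entries
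$1/10$. It is positive definite and commutes with $\sigma$, so
$(0,P_0)$ is a fixed interior point of $K$. Taking it as the origin of
$V$, we may apply Lemma~\ref{lem:degree}. We obtain
$(q,P)\in\partial K$ and $s\geq0$ with
\[
 h(P)=-s\jj,\qquad G=(\tr G)P_0.
\]
The second equation gives $N_q(x_k)^2=N_q(x_k-x_l)^2=\tfrac15\tr G$ for
all $k\ne l$. So $0,x_0,\ldots,x_4$ are six equilateral points for
$N_q$.

If $P$ were singular, Lemma~\ref{lem:relations} would place it in $D$,
and the first equation would contradict Lemma~\ref{lem:test}. Hence $P$
is positive definite, and the six points are affinely independent. Since
$(q,P)\in\partial K$ while $P$ is interior to $\PP$, we have $|q|=1$.
Thus $(\R^5,N_q)$ is linearly isometric to $X$, and rescaling gives the
points $y_k$.

\smallskip
\textbf{Step 3.} Pass to an arbitrary norm.

\nopagebreak[4]
Fix a Euclidean norm on $X$ and apply the above to the strictly convex
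norms $\|\cdot\|+|\cdot|/m$, $m\geq1$. The resulting points
$y_0^m=0,y_1^m,\ldots,y_5^m$ lie in the unit ball of $X$. Along a
subsequence they converge to points $y_k$ with $\|y_k-y_l\|=1$ for all
$k\ne l$.
\end{proof}

\begin{remark}
The proof depends on the number five in two ways. The cyclic group must
have prime order, and the three classes of Lemma~\ref{lem:test} are
matched by the three dimensions of $\partial B$. With more points,
Lemma~\ref{lem:relations} would allow a relation to have several zero
coefficients, and more classes would arise. We make no claim about
dimensions six and higher.
\end{remark}

\begin{thebibliography}{11}

\bibitem{Brass}
P.~Brass, \emph{On equilateral simplices in normed spaces},
Beitr\"age Algebra Geom. \textbf{40} (1999), 303--307.

\bibitem{Chalmers}
L.~Chalmers, manuscript posted on ResearchGate, October~26, 2026, with a
Lean formalisation on Zenodo; cited after~\cite{Yang}.

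\bibitem{Dekster}
B.~V.~Dekster, \emph{Simplexes with prescribed edge lengths in Minkowski
and Banach spaces}, Acta Math. Hungar. \textbf{86} (2000), 343--358.

\bibitem{tomDieck}
T.~tom Dieck, \emph{Transformation Groups and Representation Theory},
Lecture Notes in Math. 766, Springer, 1979.

\bibitem{Hirsch}
M.~W.~Hirsch, \emph{Differential Topology}, Graduate Texts in Math. 33,
Springer, 1976.

\bibitem{Makeev}
V.~V.~Makeev, \emph{Equilateral simplices in normed 4-space},
Zap. Nauchn. Sem. POMI \textbf{329} (2005), 88--91; English translation,
J. Math. Sci. (N.Y.) \textbf{140} (2007), 548--550.

\bibitem{Petty}
C.~M.~Petty, \emph{Equilateral sets in Minkowski spaces},
Proc. Amer. Math. Soc. \textbf{29} (1971), 369--374.

\bibitem{SS}
A.~Sch\"urmann and K.~J.~Swanepoel, \emph{Three-dimensional antipodal
and norm-equilateral sets}, Pacific J. Math. \textbf{228} (2006),
349--370.

\bibitem{Schwarz}
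A.~S.~Schwarz, \emph{The genus of a fiber space},
Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Swanepoel}
K.~J.~Swanepoel, \emph{Equilateral sets in finite-dimensional normed
spaces}, arXiv:math/0406264, 2004.

\bibitem{Yang}
K.~Yang, \emph{Petty's equilateral-set conjecture in dimension five},
arXiv:2610.39967, 2026.

\end{thebibliography}

\end{document}
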